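# A short proof of the limit theorems for parametric martingale posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametric martingale posterior is the law of the limit of a stochastic gradient recursion that is fed with data simulated from its own current fit. Fong and Yiu (2024) proved a predictive central limit theorem and a Bernstein–von Mises theorem for this posterior by verifying the hypotheses of two general martingale central limit theorems. This paper derives both results from one inequality for characteristic functions, which is proved in a few lines. The Bernstein–von Mises theorem then needs only a second-moment recursion and a pointwise quadratic bound, and holds under weaker assumptions than before. No martingale central limit theorem is invoked. The same argument covers multivariate parameters and regression.

## 1 Introduction

### 1.1 Martingale posteriors

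The martingale posterior of Fong et al. (2023) measures uncertainty about a parameter by simulating the part of the population that has not been observed. In its parametric form, one starts from an estimate $\theta_n$ based on data $Y_{1:n}$, draws a new observation from the fitted model, updates the estimate, and repeats. This procedure is called predictive resampling. The estimates $\theta_N$ form a martingale, and the law of their limit $\theta_\infty$ serves as the posterior.

Fong and Yiu (2024) established two Gaussian approximations. Their predictive central limit theorem describes $\theta_\infty-\theta_N$ as $N\to\infty$ with the data fixed. Their main result, a Bernstein–von Mises theorem, describes $\theta_\infty-\theta_n$ as the observed sample size $n$ grows.

This paper gives a shorter proof of both. General martingale limit theory assumes only that a *sum* of conditional variances converges. Under predictive resampling, *each* rescaled conditional variance is close to a value that is known in advance. Freezing the variance at this value reduces the Gaussian approximation to a bounded telescoping sum. The whole proof of the main result consists of Lemma 1, Lemma 2 and the short argument under Theorem 2.

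### 1.2 Related works

Score-driven predictive resampling was studied by Holmes and Walker (2023). Predictive central limit theorems appear in Fortini and Petrone (2020, 2025), building on Crimaldi (2009). Fong and Yiu (2024) rely on the martingale central limit theorems for tail sums and infinite arrays in Hall and Heyde (1980) and Häusler and Luschgy (2015). Our Theorems 1–3 correspond to theirs. All comparisons refer to their preprint, as we have not consulted the published version (Fong and Yiu, 2026).

Closest to our approach is Theorem 2 of Xu et al. (2026), which also compares a resampling tail with a Gaussian of frozen variance. That bound assumes bounded scores, Lipschitz information and a path confined to a compact set, with a stopping argument for paths that leave the set. Lemma 1 needs none of these conditions.

The individual devices below are classical. Telescoping against a Gaussian is the method of Lindeberg (1922), carried over to martingales by Lévy (1935), Billingsley (1961) and Brown (1971); see also Billingsley (1995, Section 35) and Röllin (2018). Bounding a function by a small constant plus a quadratic is the device of Korovkin (1953). Our contribution is to arrange them so that the separate verification of variance and Lindeberg conditions for a martingale array becomes one pointwise inequality.

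## 2 Methodology

Let $\{p_\theta:\theta\in\Theta\}$ be a family of densities, and write $E_\theta$ for expectation over $Y\sim p_\theta$. We take $\Theta\subseteq\mathbb R$ until Section 5.

**Assumption 1.** For every $\theta\in\Theta$, the score $s(\theta,y)=\partial\log p_\theta(y)/\partial\theta$ is well defined and finite, with $E_\theta\{s(\theta,Y)\}=0$. The information $\mathcal I(\theta)=E_\theta\{s(\theta,Y)^2\}$ is finite, positive and continuous on $\Theta$.

Put $v(\theta)=\mathcal I(\theta)^{-1}$ and $Z=Z(\theta,Y)=v(\theta)s(\theta,Y)$, so that

$$
E_\theta(Z)=0,\qquad E_\theta(Z^2)=v(\theta). \tag{1}
$$

Starting from a fixed $\theta_n\in\Theta$ with $n\ge1$, predictive resampling is the recursion

$$
Y_k\mid\mathcal F_{k-1}\sim p_{\theta_{k-1}},\qquad Z_k=Z(\theta_{k-1},Y_k),\qquad \theta_k=\theta_{k-1}+k^{-1}Z_k \qquad (k>n). \tag{2}
$$

Here $\mathcal F_k=\sigma(Y_{n+1},\ldots,Y_k)$ and $\mathcal F_n$ is trivial. The iterates are understood to remain in $\Theta$, since otherwise (2) is undefined.

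Let $r_m^2=\sum_{k>m}k^{-2}$ and $q_{mk}=(kr_m)^{-2}$ for $k>m$. Comparison with an integral gives $r_m^2\ge(m+1)^{-1}$, and hence

$$
\sum_{k>m}q_{mk}=1,\qquad q_{mk}\le m^{-1}. \tag{3}
$$

To measure the cost of replacing one step from $\theta$ by a Gaussian step with variance parameter $w$, define

$$
g_m(\theta,w)=|v(\theta)-w|+E_\theta\{\psi_m(Z)\},\qquad \psi_m(z)=|z|^2\min(1,m^{-1/2}|z|).
$$

The following inequality drives both limit theorems.

**Lemma 1.** *Suppose that Assumption 1 holds and that $\theta_k$ converges almost surely to a finite limit $\theta_\infty$. Let $m\ge n$, and let $t\in\mathbb R$ and $w\ge0$ be $\mathcal F_m$-measurable. Then, almost surely,*

$$
\left|E\left\{e^{it(\theta_\infty-\theta_m)/r_m}\mid\mathcal F_m\right\}-e^{-t^2w/2}\right|\le(t^2+|t|^3)R_m(w)+\frac{t^4w^2}{m}, \tag{4}
$$

*where $R_m(w)=\sum_{k>m}q_{mk}\,E\{g_m(\theta_{k-1},w)\mid\mathcal F_m\}$.*

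*Proof.* For $k\ge m$, set

$$
G_k=\exp\left\{\frac{it(\theta_k-\theta_m)}{r_m}-\frac{t^2w\,r_k^2}{2r_m^2}\right\}.
$$

Then $|G_k|\le1$, $G_m=e^{-t^2w/2}$ and $G_k\to e^{it(\theta_\infty-\theta_m)/r_m}$. For $k>m$, write $u=t/(kr_m)$. Since $r_{k-1}^2=r_k^2+k^{-2}$,

$$
G_k-G_{k-1}=\exp\left\{\frac{it(\theta_{k-1}-\theta_m)}{r_m}-\frac{t^2w\,r_k^2}{2r_m^2}\right\}\left(e^{iuZ_k}-e^{-u^2w/2}\right).
$$

The first factor is $\mathcal F_{k-1}$-measurable and has modulus at most one. To the second, apply (1) and the Taylor bounds $|e^{ix}-1-ix+x^2/2|\le\min(x^2,|x|^3)$ and $|e^{-y}-1+y|\le y^2/2$, valid for real $x$ and $y\ge0$. This gives

$$
\begin{aligned}
|E(G_k-G_{k-1}\mid\mathcal F_{k-1})|
&\le u^2\left[|v(\theta_{k-1})-w|+E_{\theta_{k-1}}\{Z^2\min(1,|uZ|)\}+u^2w^2\right]\\
&\le q_{mk}\left\{(t^2+|t|^3)\,g_m(\theta_{k-1},w)+t^4w^2/m\right\},
\end{aligned}
$$

because $u^2=t^2q_{mk}\le t^2/m$ and so $z^2\min(1,|uz|)\le(1+|t|)\psi_m(z)$. Condition on $\mathcal F_m$ and sum over $k$. Bounded convergence and (3) yield (4). ∎

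Apart from elementary measure theory and Slutsky's lemma, we will use two textbook facts (Billingsley, 1995). A martingale bounded in $L_2$ converges almost surely and in $L_2$. Pointwise convergence of characteristic functions to that of a probability law implies convergence in distribution, which is Lévy's continuity theorem.

## 3 Predictive central limit theorem

### 3.1 Predictive asymptotics

In this section $n$ and $\theta_n$ are fixed, and we work under the hypothesis of Fong and Yiu.

**Assumption 2.** Under (2), the family $(|Z_k|^2)_{k>n}$ is uniformly integrable.

In particular $\sum_k k^{-2}E(Z_k^2)<\infty$, so the martingale $\theta_k$ is bounded in $L_2$ and has a limit $\theta_\infty$. Define

$$
V_N^2=\sum_{k>N}k^{-2}v(\theta_{k-1}),\qquad s_N^2=E(V_N^2)=E\{(\theta_\infty-\theta_N)^2\},\qquad \widehat V_N^2=r_N^2\,v(\theta_N).
$$

The theorem evaluates $\mathcal I$ at $\theta_\infty$, and so presupposes that $\theta_\infty\in\Theta$ almost surely. Fong and Yiu use this tacitly, and we state it explicitly. It is automatic when $\Theta$ is closed, and the Bernstein–von Mises theorem does not need it.

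Convergence in distribution is called *mixing* if it holds, with the same limit, under $P(\cdot\mid A)$ for every $A\in\mathcal F_\infty=\sigma(\bigcup_k\mathcal F_k)$ of positive probability.

### 3.2 Central limit theorem

**Theorem 1.** *Under Assumptions 1 and 2, with $\theta_\infty\in\Theta$ almost surely,*

$$
\frac{V_N^2}{s_N^2}\to\frac{\mathcal I(\theta_\infty)^{-1}}{E\{\mathcal I(\theta_\infty)^{-1}\}}
$$

*almost surely. Both $V_N^{-1}(\theta_\infty-\theta_N)$ and $\widehat V_N^{-1}(\theta_\infty-\theta_N)$ converge in distribution to $\mathcal N(0,1)$, and the convergence is mixing.*

*Proof.* The first claim is obtained as in Fong and Yiu (2024). Write $v_k=v(\theta_k)$. By continuity, $v_k\to v_\infty\in(0,\infty)$ almost surely. Jensen's inequality gives $E(v_k-c)^+\le E(Z_{k+1}^2-c)^+$, so $(v_k)$ is uniformly integrable and also converges in $L_1$. The averages $V_N^2/r_N^2=\sum_{k>N}q_{Nk}v_{k-1}$ therefore tend to $v_\infty$ almost surely and in $L_1$. This proves the first claim, and shows that $V_N/\widehat V_N\to1$ almost surely.

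For every $c>0$,

$$
E\{R_N(v_N)\}\le\sup_{k\ge N}E|v_k-v_N|+c^3N^{-1/2}+\sup_{k>n}E\{Z_k^2\,1(|Z_k|>c)\}. \tag{5}
$$

Letting $N\to\infty$ and then $c\to\infty$ gives $R_N(v_N)\to0$ in $L_1$. Put $U_N=\widehat V_N^{-1}(\theta_\infty-\theta_N)$, fix $x\in\mathbb R$, and apply Lemma 1 with $m=N$, $w=v_N$ and $t=v_N^{-1/2}x$. Both $t$ and $w$ have finite almost sure limits, so

$$
D_N=\left|E(e^{ixU_N}\mid\mathcal F_N)-e^{-x^2/2}\right|\to0
$$

in probability, and hence in $L_1$ because $D_N\le2$. For $A\in\mathcal F_\infty$, martingale convergence now gives

$$
\left|E\{1_A(e^{ixU_N}-e^{-x^2/2})\}\right|\le E(D_N)+2E|1_A-P(A\mid\mathcal F_N)|\to0.
$$

The continuity theorem and Slutsky's lemma, applied under $P(\cdot\mid A)$, finish the proof. ∎

Theorem 1 also contains Corollary 1 of Fong and Yiu, which justifies their hybrid sampler. Their $\widehat V_N$ uses $r_{N-1}$ in place of $r_N$, and the ratio of the two tends to one.

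**Example 1.** The normal variance and exponential scale models have $\Theta=(0,\infty)$, which is not closed. In both, $\theta_k=\theta_{k-1}(1+\xi_k/k)$, where the $\xi_k>-1$ are independent and identically distributed with mean zero and finite variance. The series $\sum\xi_k/k$ and $\sum\xi_k^2/k^2$ converge almost surely. The product therefore has a positive limit, and $\theta_\infty\in\Theta$.

## 4 Bernstein–von Mises theorem

### 4.1 Frequentist asymptotics

We now let $n\to\infty$, with starting values $\theta_n$ approaching a point $\theta^*\in\Theta$. Write $(\theta_{nk})_{k\ge n}$ for the recursion (2) started at $\theta_{nn}=\theta_n$.

Fong and Yiu assume that $\mathcal I^{-1}$ is continuously differentiable near $\theta^*$ and that, for finite constants $B$ and $C$,

$$
E_\theta(|Z|^4)\le B+C|\theta|^4\qquad(\theta\in\Theta). \tag{6}
$$

We drop the differentiability and weaken (6) as follows.

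**Assumption 3.** There are constants $K,M<\infty$ and $\gamma\in(0,1]$ such that

(i) $E_\theta(|Z|^2)\le K(1+|\theta-\theta^*|^2)$ for all $\theta\in\Theta$;

(ii) $E_\theta(|Z|^{2+\gamma})\le M$ for all $\theta\in\Theta$ in a neighbourhood of $\theta^*$.

Condition (6) implies Assumption 3 at every $\theta^*$, with $\gamma=1$. Indeed, Jensen's inequality gives $E_\theta(|Z|^2)\le B^{1/2}+C^{1/2}|\theta|^2$ and $E_\theta(|Z|^3)\le(B+C|\theta|^4)^{3/4}$.

### 4.2 Posterior consistency

Fong and Yiu propagate fourth moments along the resampling path. We need only the second-moment version of that recursion.

**Lemma 2.** *Under Assumptions 1 and 3(i), $\theta_{nk}$ converges almost surely and in $L_2$ to a limit $\theta_{n\infty}$ as $k\to\infty$, and*

$$
\sup_{n\le k\le\infty}E(|\theta_{nk}-\theta^*|^2)\le\eta_n,\qquad \eta_n=(1+|\theta_n-\theta^*|^2)\,e^{Kr_n^2}-1.
$$

*Proof.* Let $L_k=1+|\theta_{nk}-\theta^*|^2$. The increments have conditional mean zero, so

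$$
E(L_k\mid\mathcal F_{k-1})=L_{k-1}+k^{-2}E_{\theta_{n,k-1}}(|Z|^2)\le(1+Kk^{-2})L_{k-1}.
$$

Hence $E(L_k)\le L_ne^{Kr_n^2}$, and the martingale convergence theorem applies. ∎

If $\theta_n\to\theta^*$, then $\eta_n\to0$, so the posterior concentrates at $\theta^*$.

### 4.3 Central limit theorem

We can now prove the main result.

**Theorem 2.** *Suppose that Assumptions 1 and 3 hold. For every deterministic sequence $\theta_n\to\theta^*$ in $\Theta$,*

$$
r_n^{-1}(\theta_{n\infty}-\theta_n)\to\mathcal N\{0,\mathcal I(\theta^*)^{-1}\}
$$

*in distribution.*

*Proof.* Let $w=v(\theta^*)$, so that $w\le K$, and fix $\varepsilon>0$. Choose $\delta>0$ such that $|v(\theta)-w|\le\varepsilon$ and Assumption 3(ii) applies whenever $|\theta-\theta^*|\le\delta$. Then, for all $\theta\in\Theta$,

$$
g_n(\theta,w)\le\varepsilon+Mn^{-\gamma/2}+3K(1+\delta^{-2})|\theta-\theta^*|^2. \tag{7}
$$

If $|\theta-\theta^*|\le\delta$, the first two terms suffice, because $\psi_n(z)\le n^{-\gamma/2}|z|^{2+\gamma}$. Otherwise the last term suffices, because $g_n(\theta,w)\le2E_\theta(|Z|^2)+w\le3K(1+|\theta-\theta^*|^2)$.

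Evaluate (7) at $\theta_{n,k-1}$, take expectations, and average with the weights $q_{nk}$. By Lemma 2,

$$
R_n(w)\le\varepsilon+Mn^{-\gamma/2}+3K(1+\delta^{-2})\eta_n.
$$

The right side tends to $\varepsilon$, which was arbitrary, so $R_n(w)\to0$. Lemma 1 with $m=n$ and the continuity theorem give the result. ∎

Next let $\theta_n$ be estimated from data with law $P^*$. As Fong and Yiu note, the model need not be well specified.

**Theorem 3.** *Suppose that Assumptions 1 and 3 hold. Let $d_n$ be the Prokhorov distance between $\mathcal N\{0,\mathcal I(\theta^*)^{-1}\}$ and the law of $r_n^{-1}(\theta_{n\infty}-\theta_n)$ given $Y_{1:n}$. If $\theta_n\to\theta^*$ $P^*$-almost surely, then $d_n\to0$ $P^*$-almost surely. If $\theta_n\to\theta^*$ in $P^*$-probability, then $d_n\to0$ in $P^*$-probability.*

*Proof.* The Prokhorov distance metrizes convergence in distribution, and $d_n$ depends on the data only through $\theta_n$. For the first claim, apply Theorem 2 to each realization with $\theta_n\to\theta^*$.

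Theorem 2 also holds along subsequences, since the missing starting values may be set equal to $\theta^*$. Under weak consistency, every subsequence has a further subsequence along which $\theta_n\to\theta^*$ almost surely, and hence $d_n\to0$ almost surely. This proves the second claim. ∎

The first claim is Theorem 3 of Fong and Yiu (2024), who left the second for future work. The subsequence argument is standard and applies equally to their Theorem 2. Wang et al. (2026) use an argument of this kind for bagged martingale posteriors.

## 5 Extensions

The proofs above use the score only through the moment identities (1), so they extend with few changes. Details are in the Appendix.

### 5.1 Multivariate parameters

Let $\Theta\subseteq\mathbb R^p$, and let $|\cdot|$ denote the Euclidean or operator norm. In Assumption 1, the score is now a vector and $\mathcal I(\theta)=E_\theta(ss^T)$ is continuous and positive definite. Assumptions 2 and 3 read as before. Assumption 2 is equivalent to Fong and Yiu's requirement that $\{(x^TZ_k)^2\}_{k>n}$ be uniformly integrable for every $x\in\mathbb R^p$.

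**Proposition 1.** *Under the hypotheses of Theorem 1,*

$$
r_N^{-1}\mathcal I(\theta_N)^{1/2}(\theta_\infty-\theta_N)\to\mathcal N(0,I_p) \tag{8}
$$

*in distribution, and the convergence is mixing. Theorems 2 and 3 hold as stated.*

### 5.2 Regression

Consider a model $p_\theta(y\mid x)$ with fixed design points $X_1,X_2,\ldots$ and conditional information $\mathcal I(\theta;x)$. Each resampling step draws $X$ uniformly from $X_{1:n}$, draws $Y\sim p_\theta(\cdot\mid X)$, and uses

$$
Z=\widehat{\mathcal I}_n(\theta)^{-1}s(\theta,Y;X),\qquad \widehat{\mathcal I}_n(\theta)=\frac1n\sum_{j=1}^n\mathcal I(\theta;X_j).
$$

**Proposition 2.** *Suppose that the conditional scores have mean zero, and that $\widehat{\mathcal I}_n$ is finite, continuous and positive definite for each sample size considered.*

*(a) For fixed $n$, if Assumption 2 holds and $\theta_\infty\in\Theta$ almost surely, then the mixing limit (8) holds with $\widehat{\mathcal I}_n$ in place of $\mathcal I$.*

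*(b) Suppose that Assumption 3 holds for all large $n$, with constants and neighbourhood independent of $n$. If $\widehat{\mathcal I}_n(\theta)^{-1}$ tends to a limit $\mathcal I(\theta^*)^{-1}$ as $(n,\theta)\to(\infty,\theta^*)$, then the conclusions of Theorems 2 and 3 hold.*

Fong and Yiu assume (6) uniformly in $n$, together with uniform convergence of $\widehat{\mathcal I}_n^{-1}$ near $\theta^*$ to a continuously differentiable limit. These conditions imply those of (b).

### 5.3 Learning rates

Replace $k^{-1}$ in (2) by a deterministic, positive, square-summable sequence $\alpha_k$. Redefine $r_m$, $V_N$, $s_N$ and $\widehat V_N$ accordingly.

**Proposition 3.** *Theorems 1–3 remain true if $b_m=\sup_{k>m}\alpha_k^2/r_m^2\to0$.*

This covers $\alpha_k=ak^{-\beta}$ for $a>0$ and $\beta>1/2$. Fong and Yiu (2024) remark that $\sum\alpha_k=\infty$ and $\sum\alpha_k^2<\infty$ suffice for all their results. The example in Appendix C shows that a further condition is needed.

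## 6 Discussion

The table summarizes the simplification.

| Step | Fong and Yiu (2024) | This paper |
|---|---|---|
| Gaussian limit | Two cited martingale central limit theorems | Lemma 1, proved in full |
| Control of the path in Theorem 2 | Fourth-moment recursion, then uniform integrability of two arrays | Second-moment recursion |
| Variance and Lindeberg conditions in Theorem 2 | Separate lemmas, one using differentiability of $\mathcal I^{-1}$ | Inequality (7) |
| Random norming in Theorem 1 and (8) | Stable versions of the Slutsky and Cramér–Wold theorems | An $\mathcal F_N$-measurable choice of $t$ |

The method relies on deterministic learning rates and on the convergence of the individual conditional variances. For resampling schemes in which only their weighted sum converges, the general martingale theory remains the natural tool.

## Appendix A Multivariate extension

*Proof of Proposition 1.* The vector $Z$ has mean zero and covariance $v(\theta)=\mathcal I(\theta)^{-1}$, and

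$$
|v(\theta)|\le\operatorname{tr}v(\theta)=E_\theta(|Z|^2). \tag{A.1}
$$

In Lemma 1, take $t\in\mathbb R^p$ and $w$ positive semidefinite. In the exponents, read products $tz$ as $t^Tz$ and $t^2w$ as $t^Twt$, and likewise for $u$. Apply the Taylor bounds at $x=u^TZ_k$ and $y=u^Twu/2$. The inequalities $|u^Tz|\le|u||z|$ and $|u^TAu|\le|u|^2|A|$ then give (4) with right side

$$
(|t|^2+|t|^3)R_m(w)+|t|^4|w|^2/m.
$$

In the proof of Theorem 1, (A.1) gives $|v_k|\le E(|Z_{k+1}|^2\mid\mathcal F_k)$. Thus $v_k\to v_\infty$ in $L_1$, and (5) holds with norms. For $x\in\mathbb R^p$, choose $t=v_N^{-1/2}x$. Then $t^Tv_Nt=|x|^2$, and $t$ converges almost surely because $v_\infty$ is positive definite. The last two displays of that proof give (8).

Lemma 2 is unchanged. Inequality (7) follows from (A.1) and $|w|\le K$, so the proofs of Theorems 2 and 3 carry over. ∎

## Appendix B Regression extension

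*Proof of Proposition 2.* Let $\mathcal F_k$ be generated by the imputed pairs, and let $E_\theta$ average over both $X$ and $Y$. Conditioning on $X$ shows that $Z$ has mean zero and covariance $\widehat{\mathcal I}_n(\theta)^{-1}$. For each $n$, Appendix A therefore applies with $v=\widehat{\mathcal I}_n^{-1}$, which proves (a).

For (b), take $w=\mathcal I(\theta^*)^{-1}$. Letting $n\to\infty$ in (A.1) at $\theta^*$ gives $|w|\le K$. Given $\varepsilon>0$, there is a $\delta>0$ such that $|\widehat{\mathcal I}_n(\theta)^{-1}-w|\le\varepsilon$ for $|\theta-\theta^*|\le\delta$ and all large $n$. Hence Lemma 2 and (7) hold for all large $n$, with constants independent of $n$. The proofs of Theorems 2 and 3 conclude as before. ∎

## Appendix C Learning rates

*Proof of Proposition 3.* Set $q_{mk}=\alpha_k^2/r_m^2$ and $u=t\alpha_k/r_m$. Replace $m^{-1}$ by $b_m$ in (3), in $\psi_m$ and in Lemma 1. The factors $N^{-1/2}$ in (5) and $n^{-\gamma/2}$ in (7) become $b_N^{1/2}$ and $b_n^{\gamma/2}$, which tend to zero. Lemma 2 holds as stated, with $\alpha_k^2$ replacing $k^{-2}$ in its proof. ∎

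**Example 2.** Consider the Student-$t$ location model with $\nu$ degrees of freedom, for which

$$
Z=\frac{(\nu+3)(Y-\theta)}{\nu+(Y-\theta)^2}.
$$

The $Z_k$ are independent, identically distributed and bounded in modulus by a constant $c$, and $v$ is constant. Assumptions 1–3 and (6) all hold.

Let $\alpha_k=2^{-j}$ when $k=8^j$ for some $j\ge1$, and $\alpha_k=k^{-1}$ otherwise. Then $\sum\alpha_k=\infty$ and $\sum\alpha_k^2<\infty$. At $m=8^j-1$ we have $r_m\ge2^{-j}$. In the normalized tail $r_m^{-1}\sum_{k>m}\alpha_kZ_k$, the powers of $8$ contribute at most $2c$ in absolute value. The other terms have mean zero and total variance at most $4^jv/m\to0$. Every limit law along this subsequence is therefore supported on $[-2c,2c]$, so the Gaussian limits in Theorems 1 and 2 fail for this learning rate.
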